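\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Per}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{P\'olya's inequality for the regional fractional Laplacian of small order on arbitrary sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
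\maketitle

\begin{abstract}
We study the Neumann eigenvalues of the regional fractional Laplacian of order $2s$. In every dimension $N$, and for all $s$ below a threshold that depends only on $N$, we prove the analogue of P\'olya's conjecture for every eigenvalue of every measurable set of finite measure. The inequality has the sharp Weyl constant and a positive second term. By contrast, the conjecture is known to fail for the Dirichlet fractional Laplacian of small order in dimensions one and two. For small $s$ we also prove the analogue of Friedlander's inequality $\mu_{k+1}<\lambda_k$ on every open set of finite measure.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with sharp upper bounds for the eigenvalues of a nonlocal Neumann problem. Given $s\in(0,1)$ and a measurable set $\Omega\subset\RR^N$ with $0<|\Omega|<\infty$, we consider the energy
\begin{equation}\label{eq:energy}
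\E_\Omega(f)=\frac{c_{N,s}}{2}\iint_{\Omega\times\Omega}\frac{|f(x)-f(y)|^2}{|x-y|^{N+2s}}\,dx\,dy
\end{equation}
on the space $H^s(\Omega)=\{f\in L^2(\Omega)\,;\,\E_\Omega(f)<\infty\}$. The constant is the usual one, for which $\E_{\RR^N}(f)=\int|\xi|^{2s}|\hat f|^2\,d\xi$. The associated operator is the \emph{regional fractional Laplacian} with its natural (Neumann) boundary condition. In a Lipschitz domain it generates the reflected stable process \cite{BBC,GM}, and \eqref{eq:energy} converges to $\int_\Omega|\nabla f|^2$ as $s\to1$ \cite{BBM}.

The spectrum of a rough set need not be discrete, so we work with the min-max values
$$
\mu_k(\Omega)=\inf_{\substack{X\subset H^s(\Omega)\\ \dim X=k}}\ \max_{f\in X\setminus\{0\}}\frac{\E_\Omega(f)}{\|f\|_{L^2(\Omega)}^2},
\qquad 0=\mu_1\le\mu_2\le\dots
$$
The counting function and the Weyl term are
$$
\NN_\Omega(\lambda)=\#\{k\,;\,\mu_k(\Omega)<\lambda\},\qquad
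w_\Omega(\lambda)=L_N|\Omega|\,\lambda^{N/2s},\qquad L_N=\frac{\omega_N}{(2\pi)^N},
$$
where $\omega_N$ is the volume of the unit ball. We ask whether
\begin{equation}\label{eq:polya}
\NN_\Omega(\lambda)\ge w_\Omega(\lambda)\qquad\text{for all }\lambda>0\text{ and all }\Omega.
\end{equation}

For the Neumann Laplacian ($s=1$), inequality \eqref{eq:polya} is {\bf P\'olya's conjecture}. P\'olya \cite{Pol} and Kellner \cite{Kel} proved it for tiling domains. It is also known for certain products \cite{Lap}, for balls \cite{FLPS,FLPS2,Li1}, and for annuli and spherical shells \cite{DS,Li2}; see \cite{HJLW} for further examples. Very recently, Tang and Wang \cite{TW} proved it for simply connected Lipschitz domains of the plane. For general domains, Kr\"oger's inequality \cite{Kro} gives \eqref{eq:polya} only up to the factor $2/(N+2)$.
\medskip

The fractional version of the conjecture has mainly been studied with Dirichlet conditions, where the expected inequality is reversed; see the discussion of this question in \cite[Section 4.1]{Fra}. Kwa\'snicki, Laugesen and Siudeja \cite{KLS} showed that it is false on an interval for every $s\in(0,1)$, and false in the plane for small $s$. For the Neumann problem \eqref{eq:energy}, Kr\"oger's argument still applies, because $\E_\Omega(e^{i\xi\cdot x})\le|\xi|^{2s}|\Omega|$. It gives \eqref{eq:polya} up to the factor $2s/(N+2s)$, which degenerates as $s\to0$. Temgoua and Weth \cite{TeW} described the behavior of a fixed eigenvalue of a fixed domain in that limit. Such a description does not reach \eqref{eq:polya}, which involves all eigenvalues and all sets at the same value of $s$.

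A second classical property of the Neumann Laplacian is {\bf Friedlander's inequality} $\mu_{k+1}<\lambda_k$, where the $\lambda_k$ are the Dirichlet eigenvalues \cite{Fri,Fil}. For the nonlocal problems, the min-max principle only gives $\mu_k\le\lambda_k$. Comparisons with the spectral Neumann fractional Laplacian are found in \cite{Naz,KW}. For the different Neumann problem introduced in \cite{DRV}, Bobkov and Parini \cite{BP} bound the first nonzero eigenvalue by a constant multiple of $\lambda_1$.
\medskip

We prove both inequalities for the regional operator, in every dimension and with no geometric assumption, when $s$ is small. To our knowledge, neither was known on general domains of dimension $N\ge2$ for any $s\in(0,1)$.

\subsection{Main results and outline of the paper}

\begin{theorem}\label{thm:main}
For every $N\ge1$ there exist $s_0>0$ and $c>0$, depending only on $N$, with the following property. Let $0<s\le s_0$ and let $\Omega\subset\RR^N$ be measurable with $0<|\Omega|<\infty$. Then, for all $\lambda>0$,
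\begin{equation}\label{eq:main}
\NN_\Omega(\lambda)\ \ge\ w_\Omega(\lambda)+c\,\min\Big\{w_\Omega(\lambda),\ \frac1s\,w_\Omega(\lambda)^{1-\frac{2s}{N}}\Big\}.
\end{equation}
In particular,
\begin{equation}\label{eq:main2}
\mu_{k+1}(\Omega)<(2\pi)^{2s}\Big(\frac{k}{\omega_N|\Omega|}\Big)^{2s/N}\qquad\text{for all }k\ge1 .
\end{equation}
\end{theorem}

Let us comment on this statement.
\begin{enumerate}
\item The threshold $s_0$ is independent of $\Omega$ and $k$. The set may be unbounded, have infinitely many holes or components, or have empty interior.

\item The constant $L_N$ is optimal for each fixed $s$, because $\NN_\Omega(\lambda)\le(1+o(1))\,w_\Omega(\lambda)$ as $\lambda\to\infty$ when $\Omega$ is a cube. This follows by a standard localization, using the Weyl law of \cite{BG} in the interior and the fractional Poincar\'e inequality on small cubes near the boundary. We do not use this fact.

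\item The proof gives a second term that depends on the shape of $\Omega$, see \eqref{eq:final}. Inequality \eqref{eq:main} retains only its dependence on the volume.
\end{enumerate}

When $\Omega$ is open with finite measure, the form $\E_{\RR^N}$, restricted to the functions of $H^s(\RR^N)$ that vanish a.e.\ outside $\Omega$, has discrete spectrum $0<\lambda_1(\Omega)\le\lambda_2(\Omega)\le\dots$ (see \cite{Fra}). Our second result compares these Dirichlet eigenvalues with the $\mu_k$.

\begin{theorem}\label{thm:fried}
For every $N\ge1$ there exists $s_1>0$, depending only on $N$, such that for $0<s\le s_1$ and every nonempty open set $\Omega\subset\RR^N$ of finite measure,
$$
\mu_{k+1}(\Omega)<\lambda_k(\Omega)\qquad\text{for all }k\ge1.
$$
\end{theorem}

The smallness of $s$ is essential to both proofs, and we have not tried to compute $s_0$ or $s_1$. We do not settle the remaining values of $s$. In particular, our results do not imply the classical conjecture.
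\medskip

{\bf Outline of the paper.} We end this introduction with an informal description of the argument. Section \ref{sec:pre} contains a decomposition of the energy, a notion of perimeter suited to measurable sets, and an oscillation lemma for systems of ordinary differential equations. Theorem \ref{thm:main} is proved in Section \ref{sec:main} and Theorem \ref{thm:fried} in Section \ref{sec:fried}.

\subsection{Idea of the proof}

After a dilation we may take $\lambda=1$, so that the wavelength is of order one. The jumps that would leave $\Omega$ are absent from \eqref{eq:energy}. Once the energy is divided by $s$, their absence acts as an attractive potential $-V$, with
$$
V(x)\approx\int_{\Omega^c}\frac{dy}{(1+|x-y|)^{N+2s}} .
$$
The remaining terms are bounded above by the form of $-\Delta-1$, up to errors measured by a coarse perimeter $\Per(\Omega)$. About $1/s$ dyadic scales contribute to $V$, so that $\int_\Omega V\gtrsim\Per(\Omega)/s$. We therefore expect $V$ to create more eigenvalues than the errors destroy.

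To make this precise, we must show that an attractive potential increases the counting function, \emph{at a fixed energy}, by a multiple of its integral. This is delicate when $\Omega$ has many small and sparse holes. The potential is then very weak and very inhomogeneous, and cutting out a cube around each hole costs more than $V$ can repay. Instead, we treat $x_1$ as a time variable and transport a unitary matrix across a large cube. The number of eigenvalues is controlled by the winding of its determinant. The winding speed is a trace, and we bound it from below by an expression that is linear in the potential.

The transport is the matrix Pr\"ufer transformation of Barrett and Atkinson \cite{Bar,Atk}. The phase of a unitary determinant is also used to count eigenvalues in \cite{TW}, where the transport runs along the boundary of a planar domain.

This argument only exploits $\min(V,1)$. Where $V$ is large, which includes the very thin parts of $\Omega$, we correct the test functions by adding piecewise constant functions on a much finer grid.

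\section{Preliminary results}\label{sec:pre}

From now on $0<s\le1/16$. The letters $c$ and $C$, with or without indices, denote positive constants that depend only on $N$. Functions are complex valued, functions on $\Omega$ are extended by zero, and $\|\cdot\|$ is the norm of $L^2(\RR^N)$. We write $\la z\ra=1+|z|$. The \emph{index} of a quadratic form is the supremum of the dimensions of the subspaces on which it is negative definite.

Set $\Phi(z)=\la z\ra^{-2N-2}$. For any weight $\rho\ge0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\int\rho\,(\Phi*|v|)^2\le C\int(\Phi*\rho)\,|v|^2 .
\end{equation}

\subsection{Decomposition of the energy}

Let $p_t(z)=(4\pi t)^{-N/2}e^{-|z|^2/4t}$, let $\sigma=s/\Gamma(1-s)$, and set
$$
J_0=\int_0^1p_t\,\frac{dt}{t^{1+s}},\qquad J_1=\int_1^\infty p_t\,\frac{dt}{t^{1+s}},\qquad J=J_0+J_1 .
$$
The formula $\tau^s=\sigma\int_0^\infty(1-e^{-t\tau})t^{-1-s}dt$ shows that $c_{N,s}|z|^{-N-2s}=\sigma J(z)$. The substitution $t=|z|^2t'$ gives
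\begin{gather}
c\la z\ra^{-N-2s}\le J_1(z)\le C\la z\ra^{-N-2s},\label{eq:J1}\\
c|z|^{-N}\one_{\{|z|\le1\}}\le J_0(z)\le C|z|^{-N-2s}e^{-|z|^2/8}.\label{eq:J0}
\end{gather}
Moreover $\int J_1=1/s$. We introduce the symbols
$$
\alpha(\tau)=\int_0^1(1-e^{-t\tau})\frac{dt}{t^{1+s}},\qquad \beta(\tau)=\int_1^\infty e^{-t\tau}\frac{dt}{t^{1+s}},
$$
and the number $e_s=\sigma^{-1}-s^{-1}=\alpha(1)-\beta(1)$, which satisfies $|e_s|\le2$. Finally, we define
\begin{gather*}
V=J_1*\one_{\Omega^c},\qquad V_1=\min(V,1),\\
\E^0_\Omega(f)=\frac12\iint_{\Omega\times\Omega}|f(x)-f(y)|^2J_0(x-y)\,dx\,dy .
\end{gather*}
Since $J_1*\one_\Omega=s^{-1}-V$, the form $\fq(f)=\sigma^{-1}\big(\E_\Omega(f)-\|f\|^2\big)$ can be written as
\begin{equation}\label{eq:q}
\fq(f)=\E^0_\Omega(f)-\int\beta(|\xi|^2)|\hat f|^2\,d\xi-e_s\|f\|^2-\int_\Omega V|f|^2 .
\end{equation}
Its index on $H^s(\Omega)$ is $\NN_\Omega(1)$.

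\begin{lemma}\label{lem:V}
For all $x,y\in\RR^N$ we have
\begin{equation}\label{eq:slow}
V(x)\le C\la x-y\ra^{N+2s}\,V(y).
\end{equation}
Furthermore, $\Phi*V_1\le CV_1$ and $V_1\ge c\min\{1,s^{-1}|\Omega|^{-2s/N}\}$.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:slow} follows from \eqref{eq:J1}. It then also holds for $V_1$, and integrating it against $\Phi$ gives the second claim. Define $r$ by $\omega_Nr^N=|\Omega|$. Since $J_1$ is radially decreasing,
$$
V\ge\int_{|z|>r}J_1\ge\frac cs\,(1+r)^{-2s}.
$$
The last claim follows by considering the cases $r\le1$ and $r>1$.
\end{proof}

\subsection{A perimeter at the scale of the wavelength}

For a set $A$ of finite measure, let
$$
m_A(t)=\int_Ap_t*\one_{A^c}=\int\big(1-e^{-t|\xi|^2}\big)|\widehat{\one_A}|^2\,d\xi,\qquad
\Per(A)=\int_1^\infty m_A(t)\,\frac{dt}{t^{3/2}} .
$$
The function $m_A$ is nondecreasing and bounded by $|A|$, so $2m_A(1)\le\Per(A)\le2|A|$.

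\begin{lemma}\label{lem:P}
Let $A$ and $B$ have finite measure.
\begin{enumerate}
\item[(i)] $|\Per(A)-\Per(B)|\le2|A\triangle B|$.
\item[(ii)] For any family of disjoint cubes $Q$ of side $\ell$ and any $t\in[\ell^2/4,4\ell^2]$,
$$\sum_Q|Q\cap A|\,|Q\setminus A|\le C\ell^Nm_A(t).$$
\item[(iii)] For every $M\ge1$,
$$\Per(\Omega)\le2\,|\Omega\cap\{V>M\}|+3sM\int_\Omega V_1.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We have $m_A(t)=\frac12\iint|\one_A(x)-\one_A(y)|\,p_t(x-y)\,dx\,dy$. Hence $|m_A-m_B|\le|A\triangle B|$, which gives (i). Part (ii) holds because $p_t(x-y)\ge c\ell^{-N}$ for $x,y\in Q$.

For (iii), let $A=\Omega\cap\{V>M\}$, so that $m_\Omega(r)\le|A|+\int_{\Omega\setminus A}p_r*\one_{\Omega^c}$. By monotonicity of $m_\Omega$, we have for $t\ge1$
$$
m_\Omega(t)\le st^s\int_t^\infty m_\Omega(r)\frac{dr}{r^{1+s}}\le|A|+st^s\int_{\Omega\setminus A}V .
$$
We use $V\le MV_1$ on $\Omega\setminus A$ and integrate against $t^{-3/2}$.
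\end{proof}

\subsection{An oscillation lemma}

The next lemma combines the matrix Pr\"ufer transformation \cite{Bar}, \cite[Chapter 10]{Atk} with one half of the Morse index theorem. We prove it in the form that we need.

\begin{lemma}\label{lem:prufer}
Let $P(t)$ and $R(t)$ be bounded measurable Hermitian $n\times n$ matrices on $(0,\ell)$, with $P$ uniformly positive definite. There is a continuous family of matrices $0\le\Sigma(t)\le I$ such that the index of
$$
\int_0^\ell\la Pz',z'\ra-\la Rz,z\ra\,dt,\qquad z\in H^1_0((0,\ell);\CC^n),
$$
is at least
$$
\frac1\pi\int_0^\ell\tr\big(P^{-1}(I-\Sigma)+R\Sigma\big)\,dt-n .
$$
\end{lemma}

\begin{proof}
Let the matrices $X$ and $Y$ solve
$$
X'=P^{-1}Y,\qquad Y'=-RX,\qquad X(0)=0,\quad Y(0)=I.
$$
Differentiation shows that $X^*Y=Y^*X$. By uniqueness for the Cauchy problem, $D=X^*X+Y^*Y$ is positive definite. The matrices $T_\pm=Y\pm iX$ therefore satisfy $T_\pm^*T_\pm=D$, and $U=T_+T_-^{-1}$ is unitary. Adding the two identities $T_\pm D^{-1}T_\pm^*=I$ gives
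$$
XD^{-1}X^*+YD^{-1}Y^*=I .
$$
We set $\Sigma=XD^{-1}X^*$. Almost everywhere,
\begin{align*}
\frac{(\det U)'}{\det U}&=\tr\big(D^{-1}(T_+^*T_+'-T_-^*T_-')\big)\\
&=2i\tr\big(D^{-1}(Y^*P^{-1}Y+X^*RX)\big)=2i\tr\big(P^{-1}(I-\Sigma)+R\Sigma\big).
\end{align*}
The eigenvalues of a continuous matrix function of one real variable can be labeled continuously \cite[Theorem II.5.2]{Kat}. We write those of $U$ as $e^{i\theta_j(t)}$, with $\theta_j$ continuous and $\theta_j(0)=0$. Each $\theta_j$ takes at least $\theta_j(\ell)/2\pi-1$ distinct values in $2\pi\mathbb Z$ on $(0,\ell)$. Since $U-I=2iXT_-^{-1}$, the numbers $d(t)=\dim\ker X(t)$ satisfy
$$
\sum_{0<t<\ell}d(t)\ \ge\ \frac1{2\pi}\sum_j\theta_j(\ell)-n=\frac1\pi\int_0^\ell\tr\big(P^{-1}(I-\Sigma)+R\Sigma\big)\,dt-n .
$$

Let $\iota(t)$ be the index of the form on $H^1_0(0,t)$. The associated operator has compact resolvent, and its kernel has dimension $d(t)$. It remains to show that $\iota(t')\ge\iota(t)+d(t)$ whenever $t<t'$.

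Extend by zero the eigenfunctions on $(0,t)$ with nonpositive eigenvalues. They span a space of dimension $\iota(t)+d(t)$ on which the form is nonpositive. If $\iota(t')$ were smaller, this space would contain some $z\neq0$ orthogonal to all the eigenfunctions on $(0,t')$ with negative eigenvalues. Then $z$ would lie in the kernel of the operator on $(0,t')$, that is, $(Pz')'+Rz=0$. Since $z$ vanishes on $(t,t')$, uniqueness gives $z=0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We have $\NN_\Omega(\lambda)=\NN_{\lambda^{1/2s}\Omega}(1)$, and the same relation holds for $w_\Omega$. We may thus assume $\lambda=1$, and our task is to bound the index of $\fq$ from below.

\subsection{Construction of the test functions}

Let $G$ be the union of the unit cubes $Q$ of the lattice $\mathbb Z^N$ for which $|Q\cap\Omega|>1/2$. There are finitely many such cubes. Let $Z=G\triangle\Omega$. By Lemma \ref{lem:P},
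\begin{equation}\label{eq:Z}
|Z|\le2\sum_Q|Q\cap\Omega|\,|Q\setminus\Omega|\le C\Per(\Omega)\qquad\text{and}\qquad\Per(G)\le C\Per(\Omega),
\end{equation}
where the sum runs over all unit cubes of the lattice. We denote by $H^1_G$ the space of functions of $H^1(\RR^N)$ that vanish a.e.\ outside $G$.

Next, we fix $\eps\in(0,1)$, $M\ge1$, and a translate of the grid of cubes of side $\eps$. All three will be chosen in Section \ref{sec:end}. Let $q(x)$ be the cube of this grid that contains $x$, and let
\begin{equation}\label{eq:h}
h(x)=\int_{\RR^N\setminus q(x)}J_0(x-y)\,dy .
\end{equation}
We call a cube $q$ of the grid \emph{admissible} if
\begin{equation}\label{eq:adm}
|q\cap\Omega|>0,\qquad V\ge M\ \text{ on }q,\qquad\int_{q\cap\Omega}h\le\frac M{16}\,|q\cap\Omega| .
\end{equation}
Let $q_1,\dots,q_D$ be distinct admissible cubes, and let $S=\Omega\cap\bigcup_jq_j$. Our test functions are
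\begin{equation}\label{eq:test}
f=v\,\one_\Omega+g,\qquad v\in H^1_G,\quad g\in\operatorname{span}\{\one_{q_j\cap\Omega}\,;\,1\le j\le D\}.
\end{equation}

We will compare $\fq(f)$ with a local form. For bounded measurable functions $0\le E\le1/2$ and $W\ge0$, set
\begin{equation}\label{eq:a}
\fa_{E,W}(v)=\int(1-E)|\partial_1v|^2+|\nabla'v|^2-(1+E-W)|v|^2\,dx,
\end{equation}
where $\nabla'=(\partial_2,\dots,\partial_N)$. The theorem will follow from the next two propositions.

\begin{proposition}\label{prop:compare}
There are constants $c_0\le1/2$, $C_0$ and $M_0$, depending only on $N$, such that for $M\ge M_0$ every function \eqref{eq:test} belongs to $H^s(\Omega)$ and satisfies
$$
\fq(f)\le\Gamma(1-s)\,\fa_{E,W}(v)-\|g\|^2,
$$
where $E=c_0V_1$ and $W=C_0\big(\one_Z+\Phi*\one_{Z\cup S}+M\one_S\big)$.
\end{proposition}

\begin{proposition}\label{prop:count}
For all bounded measurable $0\le E\le1/2$ and $W\ge0$, the index of $\fa_{E,W}$ on $H^1_G$ is at least
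$$
L_N|G|+c\int_GE-C\int_GW-C\Per(G).
$$
\end{proposition}

\subsection{Comparison with a local form}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Fix $\chi\in C_c^\infty(\RR^N)$ with $0\le\chi\le1$ and $\chi=1$ on $\{|\xi|\le2\}$. Write $v=v_\flat+v_\sharp$, where $\widehat{v_\flat}=\chi\hat v$. Then $v_\flat=\psi*v$ for a fixed Schwartz function $\psi$, and
$$
\|\nabla v_\sharp\|^2\le\T(v):=\int_{|\xi|\ge2}|\xi|^2|\hat v|^2\,d\xi .
$$
We estimate the terms of \eqref{eq:q} in turn.
\medskip

\emph{Step 1: short jumps.} We have $\E^0_\Omega(v)\le\int\alpha(|\xi|^2)|\hat v|^2$. The function $g$ is constant on $q\cap\Omega$ for every cube $q$ of the grid, so \eqref{eq:adm} gives
$$
\E^0_\Omega(g)\le2\int h|g|^2\le\frac M8\|g\|^2 .
$$
In particular $f\in H^s(\Omega)$. By symmetry of $J_0$, the cross term in $\E^0_\Omega(v+g)$ is at most $2\int|g|\,Tv$, where
$$
Tv(x)=\int|v(x+z)-v(x)|\,J_0(z)\,dz .
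$$
By \eqref{eq:J0}, $\int|z|\la z\ra^{2N+2}J_0\le C$. This implies $\|Tv_\sharp\|\le C\|\nabla v_\sharp\|$. It also implies $Tv_\flat\le C\,\Phi*|v|$, because $|\psi(x+z)-\psi(x)|\le C|z|\la z\ra^{2N+2}\Phi(x)$. Using \eqref{eq:CS} and Young's inequality, we find for every $\delta\in(0,1)$
\begin{equation}\label{eq:s1}
\E^0_\Omega(f)\le\int\alpha(|\xi|^2)|\hat v|^2+\delta\,\T(v)+\int(\Phi*\one_S)|v|^2+\Big(\frac M8+\frac C\delta\Big)\|g\|^2 .
\end{equation}

\emph{Step 2: long jumps.} The symbol $\beta$ is of size $1/s$ near the origin, so we first replace it by a smaller one. Let
$$
\theta=-\frac{\beta'(1)}{\beta(1)}\in[1,C],\qquad\gamma(\tau)=\beta(1)\,e^{-\theta(\tau-1)} .
$$
Jensen's inequality gives $\gamma\le\beta$, and the two functions are tangent at $\tau=1$. The operator $\mathcal G=\gamma(-\Delta)$ is nonnegative. It is the convolution with $\beta(1)e^\theta p_\theta\le C\Phi$. Hence
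$$
\int\beta(|\xi|^2)|\hat f|^2\ge\la f,\mathcal Gf\ra\ge\la v,\mathcal Gv\ra+2\re\la f-v,\mathcal Gv\ra .
$$
The function $f-v=g-v\one_{G\setminus\Omega}$ vanishes outside $Z\cup S$, and $\|f-v\|^2\le\|g\|^2+\int_Z|v|^2$. With \eqref{eq:CS}, we obtain
\begin{equation}\label{eq:s2}
\int\beta(|\xi|^2)|\hat f|^2\ge\int\gamma(|\xi|^2)|\hat v|^2-\|g\|^2-C\int(\one_Z+\Phi*\one_{Z\cup S})|v|^2 .
\end{equation}

\emph{Step 3: terms of order zero.} Expanding the square gives
\begin{equation}\label{eq:s3}
\big|\,\|f\|^2-\|v\|^2\big|\le\int(\one_Z+\one_S)|v|^2+2\|g\|^2 .
\end{equation}
On $S$ we have $V\ge M$ and $|v+g|^2\ge\frac12|g|^2-|v|^2$, while $f=v$ on $\Omega\setminus S$. Therefore
\begin{equation}\label{eq:s4}
\int_\Omega V|f|^2\ge\int V_1|v|^2-\int\big(\one_Z+(M+1)\one_S\big)|v|^2+\frac M2\|g\|^2 .
\end{equation}

\emph{Step 4: the symbol.} The function $\alpha-\gamma-e_s$ is concave and vanishes at $\tau=1$. Its slope there is
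$$
b=\alpha'(1)-\beta'(1)=\Gamma(1-s)\in[1,2].
$$
Its second derivative is at most $\alpha''\le-c$ on $[1,2]$. Consequently there is $c_1\in(0,1/2)$ such that
$$
\alpha(\tau)-\gamma(\tau)-e_s\le b(\tau-1)-2c_1\,\tau\one_{\{\tau\ge4\}}\qquad\text{for all }\tau\ge0 .
$$
We insert \eqref{eq:s1}--\eqref{eq:s4} in \eqref{eq:q}, with $\delta=c_1$, and get
\begin{align*}
\fq(f)\le{}&b\int\big(|\nabla v|^2-|v|^2\big)-c_1\T(v)-\int V_1|v|^2\\
&+C_0\int\big(\one_Z+\Phi*\one_{Z\cup S}+M\one_S\big)|v|^2-\Big(\frac{3M}8-C\Big)\|g\|^2 .
\end{align*}
Finally, $|\partial_1v_\flat|\le C\,\Phi*|v|$, so \eqref{eq:CS} and Lemma \ref{lem:V} give
$$
\int V_1\big(|\partial_1v|^2+|v|^2\big)\le2\,\T(v)+C\int V_1|v|^2 .
$$
If $c_0$ is small enough, it follows that $b\int E(|\partial_1v|^2+|v|^2)\le c_1\T(v)+\int V_1|v|^2$. We conclude by choosing $M_0$ so that $3M_0/8-C\ge1$.
\end{proof}

\subsection{Control of the index of the local form}

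Proposition \ref{prop:count} is deduced from the case of a single cube, which we prove afterwards.

\begin{lemma}\label{lem:cube}
Let $Q$ be a cube of side $\ell\ge1$, and let $0\le E\le1/2$ and $W\ge0$ be bounded and measurable. The index on $H^1(Q)$ of the form \eqref{eq:a}, integrated over $Q$, is at least
$$
L_N\ell^N-C\ell^{N-1}+c\int_QE-C\int_QW .
$$
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:count}]
\emph{Step 1: decomposition of $G$.} We build $G$ by adding and removing dyadic cubes, in the spirit of Laczkovich \cite{Lac}. We only consider dyadic cubes $Q$ of side $\ell(Q)\ge1$. We call $Q$ \emph{full} if $|Q\cap G|>|Q|/2$, and \emph{switching} if exactly one of $Q$ and its parent is full.

The parent $\hat Q$ of a switching cube satisfies $|\hat Q\cap G|\ge|Q|/2$ and $|\hat Q\setminus G|\ge|Q|/2$. By Lemma \ref{lem:P}(ii), the number $n_\ell$ of switching cubes of side $\ell$ thus satisfies $n_\ell\,\ell^N\le Cm_G(t)$ for $\ell^2\le t\le4\ell^2$. We integrate against $t^{-3/2}$ over this interval and sum over $\ell=1,2,4,\dots$ This gives
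\begin{equation}\label{eq:switch}
\sum_{Q\text{ switching}}\ell(Q)^{N-1}\le C\Per(G).
\end{equation}

For a full switching cube $Q$, let $\mathcal H(Q)$ be the family of its maximal dyadic subcubes that are not full, and let
$$
R_Q=Q\setminus\bigcup_{H\in\mathcal H(Q)}H .
$$
Large cubes are never full. Hence every full cube has a largest ancestor, possibly itself, that is reached through full cubes only, and this ancestor is switching. Applied to the unit cubes of $G$, this remark shows that the sets $R_Q$ partition $G$ up to a null set. The cubes of $\mathcal H(Q)$ are switching. Applied to their parents, the same remark shows that the families $\mathcal H(Q)$ are disjoint. Setting
$$
\pi_Q=\ell(Q)^{N-1}+\sum_{H\in\mathcal H(Q)}\ell(H)^{N-1},
$$
we deduce from \eqref{eq:switch} that $\sum_Q\pi_Q\le C\Per(G)$.
\medskip

\emph{Step 2: the index in $R_Q$.} Fix a full switching cube $Q$. Write $R=R_Q$, and let $B=\{x\in R\,;\,\dist(x,R^c)<1\}$, so that $|B|\le C\pi_Q$. We apply Lemma \ref{lem:cube} with
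$$
\tilde E=E\one_R,\qquad\tilde W=W\one_R+4\one_B .
$$
In the resulting negative subspace, we keep the functions $u$ that are orthogonal, on each $H\in\mathcal H(Q)$, to the Neumann eigenfunctions of $-\Delta$ with eigenvalue less than $1$. A lattice point count shows that each $H$ imposes at most $L_N|H|+C\ell(H)^{N-1}$ conditions. The remaining space has dimension at least
\begin{equation}\label{eq:dimR}
L_N|R|+c\int_RE-C\int_RW-C\pi_Q .
\end{equation}
Its elements satisfy $\int_H|\nabla u|^2-|u|^2\ge0$ for each $H$. Hence, for $u\ne0$, the part of $\fa_{\tilde E,\tilde W}(u)$ that comes from $R$ is negative.

Let $\phi=\frac\pi2\min\{1,\dist(\cdot,R^c)\}$ and $v=u\sin\phi$. Then $v$ belongs to $H^1(\RR^N)$ and vanishes outside $R$. For each $j$,
$$
|\partial_j(u\sin\phi)|^2+|\partial_j(u\cos\phi)|^2=|\partial_ju|^2+|\partial_j\phi|^2|u|^2 .
$$
We have $v=u$ on $R\setminus B$, and $|\nabla\phi|^2+1+E\le\frac{\pi^2}4+\frac32<4$. The integrand of $\fa_{E,W}(v)$ is therefore bounded on $R$ by that of $\fa_{\tilde E,\tilde W}(u)$. So $\fa_{E,W}(v)<0$ whenever $u\neq0$, and in particular the map $u\mapsto v$ is injective.

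We have obtained, for each $Q$, a negative subspace of functions vanishing outside $R_Q$, whose dimension is at least \eqref{eq:dimR}. The form is local and the sets $R_Q$ are disjoint, so the sum of these subspaces is direct and negative. Summing \eqref{eq:dimR} over $Q$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cube}]
Let $Q=(0,\ell)^N$ and $\delta=\pi\sqrt N/\ell$. We may assume $\delta\le1/6$, since otherwise the claimed lower bound is negative for large $C$. Write $x=(t,y)$, with $y\in(0,\ell)^d$ and $d=N-1$. When $d=0$, we regard $\RR^0$ as a point of unit mass. Let
$$
\Xi=\Big\{\eta\in\frac{2\pi}\ell\mathbb Z^d\,;\,|\eta|\le1-2\delta\Big\},\qquad n=\#\Xi,
$$
and let $\Lambda$ be the diagonal matrix with entries $\Lambda_\eta=\sqrt{1-|\eta|^2}$, $\eta\in\Xi$.

The lattice cells centered at the points of $\Xi$ lie in the unit ball, and they cover the ball of radius $1-3\delta$. If $\zeta$ is in the cell of $\eta$, then $|\zeta-\eta|\le\delta$. This gives $\Lambda_\eta^{-1}\le C(1-|\zeta|)^{-1/2}$, and also $\Lambda_\eta^2\ge(1-3\delta)^2-|\zeta|^2$ when $|\zeta|\le1-3\delta$. Comparing sums with integrals, we find
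\begin{equation}\label{eq:sums}
c\ell^d\le n\le C\ell^d,\qquad\tr\Lambda^{-1}\le C\ell^d,\qquad\frac\ell\pi\tr\Lambda\ge L_N\ell^N(1-3\delta)^N .
\end{equation}

Let $e_y=(\ell^{-d/2}e^{-i\eta\cdot y})_{\eta\in\Xi}\in\CC^n$. We restrict the form to the functions
$$
u(t,y)=e_y^*\,\Lambda^{-1/2}z(t),\qquad z\in H^1_0((0,\ell);\CC^n).
$$
Define the matrices
$$
\mathbf E(t)=\int E(t,y)\,e_ye_y^*\,dy,\qquad\mathbf W(t)=\int W(t,y)\,e_ye_y^*\,dy .
$$
Since $\int e_ye_y^*\,dy=I$, we have $0\le\mathbf E\le I/2$ and $\mathbf W\ge0$. The restricted form is that of Lemma \ref{lem:prufer}, with
$$
P=\Lambda^{-1/2}(I-\mathbf E)\Lambda^{-1/2},\qquad R=\Lambda+\Lambda^{-1/2}(\mathbf E-\mathbf W)\Lambda^{-1/2}.
$$
Let $\Sigma(t)$ be given by that lemma, and put $a_y=\Lambda^{1/2}e_y$ and $b_y=\Lambda^{-1/2}e_y$. From $(I-\mathbf E)^{-1}\ge I+\mathbf E$ and $0\le\Sigma\le I$, we get
\begin{align}
\tr\big(P^{-1}(I-\Sigma)+R\Sigma\big)\ge{}&\tr\Lambda-\int W(t,y)\,|b_y|^2\,dy\nonumber\\
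&+\int E(t,y)\Big(\la(I-\Sigma)a_y,a_y\ra+\la\Sigma b_y,b_y\ra\Big)\,dy .\label{eq:speed}
\end{align}
By \eqref{eq:sums}, $|a_y|\le|b_y|\le C$ and $\la a_y,b_y\ra=n\ell^{-d}\ge c$. Thus, whatever the value of $\Sigma$,
$$
c\le\la(I-\Sigma)a_y,b_y\ra+\la a_y,\Sigma b_y\ra\le C\la(I-\Sigma)a_y,a_y\ra^{1/2}+C\la\Sigma b_y,b_y\ra^{1/2}.
$$
The factor that multiplies $E$ in \eqref{eq:speed} is therefore bounded below by a positive constant. (This is why $E$ appears in two terms of \eqref{eq:a}.) Lemma \ref{lem:prufer} now shows that the index is at least
$$
\frac\ell\pi\tr\Lambda-n+c\int_QE-C\int_QW,
$$
and \eqref{eq:sums} completes the proof.
\end{proof}

\subsection{Derivation of the eigenvalue bound}\label{sec:end}

We take $M=\eps^{-3/4}$, with $\eps$ small enough that $M\ge M_0$, and we assume $s\le\eps\le1/16$.

We first choose the fine grid. Under a uniformly random translation of the grid, the probability that $x$ and $x+z$ lie in different cubes is at most $\min\{1,N|z|/\eps\}\le(N|z|/\eps)^{1/2}$. By \eqref{eq:J0}, the mean value of $h(x)$ is then at most $C\eps^{-1/2}$. We can thus fix a translate for which
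\begin{equation}\label{eq:grid}
\int_\Omega V_1h\le C\eps^{-1/2}\int_\Omega V_1 .
\end{equation}

Proposition \ref{prop:compare} with $v=0$ shows that $\NN_\Omega(1)=\infty$ if there are infinitely many admissible cubes. We may therefore assume that $q_1,\dots,q_D$ are all of them. Let $v$ range over a negative subspace of $\fa_{E,W}$ in $H^1_G$. By Proposition \ref{prop:compare}, $\fq(v\one_\Omega+g)<0$ whenever $(v,g)\ne(0,0)$. The map $(v,g)\mapsto f$ is thus injective, and Proposition \ref{prop:count} gives
$$
\NN_\Omega(1)\ge D+L_N|G|+c\int_GV_1-C\big(|Z|+M|S|\big)-C\Per(G).
$$
We have $M|S|\le M\eps^ND\le\eps^{1/4}D$. Replacing $G$ by $\Omega$ in the second and third terms costs at most $C|Z|$. By \eqref{eq:Z}, we arrive at
\begin{equation}\label{eq:almost}
\NN_\Omega(1)\ge L_N|\Omega|+c_2\int_\Omega V_1+\big(1-C\eps^{1/4}\big)D-C\Per(\Omega).
\end{equation}

It remains to absorb $\Per(\Omega)$. By \eqref{eq:slow}, there is $C_1\ge1$ such that $V(x)\le C_1V(y)$ whenever $x$ and $y$ lie in the same cube of the grid. Let $A=\Omega\cap\{V>C_1M\}$, and let $q$ be a cube with $|q\cap A|>0$. Then $V\ge M$ and $V_1=1$ on $q$. Hence either $q$ is admissible, or
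$$
|q\cap\Omega|<\frac{16}M\int_{q\cap\Omega}V_1h .
$$
Summing over these cubes and using \eqref{eq:grid}, we get $|A|\le\eps^ND+C\eps^{1/4}\int_\Omega V_1$. Since $sM\le\eps^{1/4}$, Lemma \ref{lem:P}(iii) yields
$$
\Per(\Omega)\le2|A|+3sC_1M\int_\Omega V_1\le C\eps^{1/4}\Big(D+\int_\Omega V_1\Big).
$$
We insert this in \eqref{eq:almost}, fix $\eps$ small depending only on $N$, and set $s_0=\eps$. For $s\le s_0$ we obtain
\begin{equation}\label{eq:final}
\NN_\Omega(1)\ge L_N|\Omega|+\frac{c_2}2\int_\Omega\min\{1,\,J_1*\one_{\Omega^c}\}\,dx .
\end{equation}
Together with the lower bound for $V_1$ in Lemma \ref{lem:V}, this proves \eqref{eq:main}. Finally, if $\lambda$ is chosen so that $w_\Omega(\lambda)=k$, then \eqref{eq:main} gives $\NN_\Omega(\lambda)>k$. This means $\mu_{k+1}(\Omega)<\lambda$, which is \eqref{eq:main2}. \qed

\section{Comparison with the Dirichlet eigenvalues}\label{sec:fried}

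As in Filonov's proof of Friedlander's inequality \cite{Fil}, we add one function to the span of the first $k$ Dirichlet eigenfunctions. Filonov uses a plane wave. We use instead the indicator function of a small piece of $\Omega$ on which $V$ is of order $1/s$.

\subsection{Choice of a cube}

For a cube $q$ of side $\eps<1/\sqrt N$ and $x\in q$, set
$$
H_q(x)=J*\one_{q^c}(x)-\frac1\sigma,\qquad
F_q(x)=H_q(x)^2+\int_{q^c}J(x-y)\,(J*\one_q)(y)\,dy .
$$
We can write $H_q=J_0*\one_{q^c}-J_1*\one_q-e_s$. By the lower bound in \eqref{eq:J0},
\begin{equation}\label{eq:Hlow}
H_q\ge c\log(1/\eps)-C\qquad\text{on }q .
\end{equation}
Let $\rho$ denote the distance to $\partial q$. Since $2s\le1/8$, the upper bounds in \eqref{eq:J1} and \eqref{eq:J0} give $|H_q|\le C\rho^{-1/8}$ on $q$, and $J*\one_q\le C\min\{\rho^{-1/8},\rho^{-N}\}$ on $q^c$. Therefore
\begin{equation}\label{eq:Fint}
\int_qF_q=\int_qH_q^2+\int_{q^c}(J*\one_q)^2\le C .
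\end{equation}

\begin{lemma}\label{lem:goodcube}
There is a cube $q$ of side $\eps$ such that $S=q\cap\Omega$ has positive measure and
$$
V\ge\frac cs\ \text{ on }q,\qquad\int_SF_q\le C\eps^{-N}|S| .
$$
\end{lemma}

\begin{proof}
Choose $T$ such that $\|J_1\|_\infty\,|\Omega\cap\{x_1>T\}|\le1$. Let $\nu$ be the probability measure proportional to $e^{\min(x_1,T)}\one_\Omega\,dx$. The integral of $J_1$ over $\{z_1>0\}$ is $1/(2s)$, so
$$
V(x)\ge\frac1{2s}-1-\int_{\Omega\cap\{x_1<y_1\le T\}}J_1(y-x)\,dy .
$$
In the last integral, the density of $\nu$ at $x$ is at most $e^{-(y_1-x_1)}$ times its density at $y$. The $\nu$-average of this integral is thus at most $\int_{z_1>0}J_1(z)e^{-z_1}dz$. This is less than $1$, because the one-dimensional marginal of $J_1$ is bounded by $\int_1^\infty(4\pi t)^{-1/2}t^{-1}dt<1$. Hence
$$
\int V\,d\nu\ge\frac1{2s}-2\ge\frac3{8s}.
$$
Since $V\le1/s$, the set $A=\{V\ge1/(4s)\}$ satisfies $\nu(A)\ge1/8$.

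Averaging over the translates of the grid of side $\eps$ and using \eqref{eq:Fint}, we find a translate for which $\int F_{q(x)}(x)\,d\nu(x)\le C\eps^{-N}$. The cubes of this grid with $\nu(q\cap A)>0$ have total $\nu$-measure at least $1/8$. One of them must therefore satisfy
$$
\int_qF_q\,d\nu\le8C\eps^{-N}\nu(q).
$$
The density of $\nu$ varies by a factor at most $e$ on $q\cap\Omega$, which gives the second inequality of the lemma. The first one follows from \eqref{eq:slow}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fried}}

After a dilation, we may assume $\lambda_k(\Omega)=1$. Let $X$ be the span of the first $k$ Dirichlet eigenfunctions, and let $K=J*\one_{\Omega^c}$. On $\Omega$ we have $0<V\le K<\infty$. Every $u\in X$ satisfies $\E_\Omega(u)+\sigma\int_\Omega K|u|^2=\E_{\RR^N}(u)\le\|u\|^2$, that is,
\begin{equation}\label{eq:X}
\fq(u)\le-\int_\Omega K|u|^2 .
\end{equation}

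Let $q$ and $S$ be given by Lemma \ref{lem:goodcube}. By \eqref{eq:Fint}, $\one_S\in H^s(\Omega)$, and the sesquilinear form associated with $\fq$ satisfies $\fq(u,\one_S)=\int_\Omega ur$, where $r\in L^2(\Omega)$ is given by
$$
r=J*\one_{\Omega\setminus q}-\frac1\sigma\quad\text{on }S,\qquad r=-J*\one_S\quad\text{on }\Omega\setminus q .
$$
For $u\in X$ and $a\in\CC$, we use \eqref{eq:X} and complete the square:
\begin{equation}\label{eq:square}
\fq(u+a\one_S)\le|a|^2\Theta,\qquad\Theta=\int_\Omega\frac{r^2}K+\int_Sr .
\end{equation}
We now show that $\Theta<0$ by splitting $\Omega$ into three regions.

On $S$ we have $r=H_q-K'$, where $K'=J*\one_{\Omega^c\setminus q}$. For small $s$, this function satisfies $K\ge K'\ge V-C\ge c/s$. Hence
$$
\int_S\Big(\frac{r^2}K+r\Big)\le\int_S\Big(\frac{(H_q-K')^2}{K'}+H_q-K'\Big)=\int_S\Big(\frac{H_q^2}{K'}-H_q\Big)\le Cs\int_SF_q-\int_SH_q .
$$

At the points of $\Omega\setminus q$ within distance $1$ of $q$, \eqref{eq:slow} gives $K\ge c/s$. We also have $r^2\le(J*\one_S)(J*\one_q)$ there. By Fubini's theorem, this region contributes at most $Cs\int_SF_q$.

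Let $x_0$ be the center of $q$. At the remaining points $y$,
$$
|r(y)|\le C|S|\la y-x_0\ra^{-N-2s}\qquad\text{and}\qquad K(y)\ge\frac cs\la y-x_0\ra^{-N-2s},
$$
the second bound again by \eqref{eq:slow}. This region contributes at most
$$
Cs|S|^2\int\la z\ra^{-N-2s}\,dz\le C|S|^2\le C|S| .
$$

Adding the three estimates and using \eqref{eq:Hlow} and Lemma \ref{lem:goodcube}, we get
$$
\Theta\le\big(C-c\log(1/\eps)+Cs\,\eps^{-N}\big)|S| .
$$
We first fix $\eps$ small and then $s_1$ small, both depending only on $N$, so that $\Theta<0$ for $s\le s_1$. By \eqref{eq:X} and \eqref{eq:square}, $\fq(u+a\one_S)<0$ for all $(u,a)\ne(0,0)$. The form $\fq$ is therefore negative definite on a space of dimension $k+1$, and $\mu_{k+1}(\Omega)<1=\lambda_k(\Omega)$. \qed

\end{document}
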